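# Component separation and interface tension in trapped boson-fermion mixtures with quantum fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a zero-temperature boson-fermion mixture in a harmonic trap of arbitrary anisotropy, with a Gross-Pitaevskii condensate and a Slater determinant for the fermions. For large atom numbers we prove that strong repulsion separates the components completely. The ground state energy is the Thomas-Fermi energy, of order $N_F^{4/3}$, plus an interface term of order $N_F$, up to $o(N_F)$. At large repulsion the interface tension is strictly greater than the value obtained with Thomas-Fermi fermions. For dilute gases we locate the separation threshold up to an explicit factor that tends to one.

## I. Introduction

A Bose condensate that repels a Fermi gas strongly enough expels it. The thin layer in which the two gases still overlap has been probed in a $^{41}$K-$^6$Li mixture [1].

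Separation in a trap was predicted by Mølmer [2] with the Thomas-Fermi approximation for both species. That approximation also gives the uniform phase diagram [3] and a classification of the continuous trapped profiles [4]. Nygaard and Mølmer [5] restored the kinetic energy operators and observed separation numerically. They used a Slater determinant in isotropic traps only. In elongated traps, with Thomas-Fermi fermions, they found evidence of broken mirror symmetry (see also [6]). Van Schaeybroeck and Lazarides [7] computed the interface tension with Thomas-Fermi fermions, and Huang [8] studied the interface with a gradient correction. For two Bose condensates there is a rigorous sharp-interface theory [9], built on the method of Modica [10].

We know of no corresponding theorem for quantum fermions. In the regime of Ref. [5] the interface is about one Fermi wavelength thick, so the fermions are not semiclassical there. The Lieb-Thirring bounds with gradient corrections [11,12] give up a fraction of the bulk energy, and the positive-density bound [13] does not have the sharp constant. We therefore need an inequality that loses nothing in either pure phase.

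In this paper we prove such an inequality and use it to establish complete separation and a two-term energy expansion in any harmonic trap. We also show that Thomas-Fermi fermions give the wrong second term at strong repulsion.

Section II defines the model and the tension. Section III develops the estimates. Section IV states and proves the three theorems, and Sec. V summarizes them.

Both species feel the same potential, the fermions are spin polarized, and all couplings are repulsive. Positive constants $c,C$ may change from line to line and never depend on the atom number.

## II. The trapped mixture

### A. Gross-Pitaevskii bosons and Slater determinant fermions

Put $R=N_F^{1/3}$, $N_B=\nu N_F$ and $\kappa=M_F/M_B$. Let $\omega$ be a reference frequency and $a_0=\sqrt{\hbar/M_F\omega}$. We measure lengths in units of $a_0R^{-1/2}$ and energies in units of $R\hbar\omega/2$. The trap is then $V_R(x)=V(x/R)$ with $V(y)=\sum_i\omega_i^2y_i^2$, and the energy is

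$$
\mathcal E(\psi,\gamma)=\int\Big[\kappa|\nabla\psi|^2+V_R\psi^2+\frac g2\psi^4+h\psi^2\rho\Big]+\operatorname{Tr}(-\Delta+V_R)\gamma .\tag{1}
$$

Here $\psi\ge0$ is the condensate wave function, $0\le\gamma\le1$ is the fermion density matrix, and $\rho(x)=\gamma(x,x)$. Let $E$ be the infimum of (1) with $\int\psi^2=N_B$ and $\operatorname{Tr}\gamma=N_F$. Since (1) is linear in $\gamma$, restricting to Slater determinants gives the same infimum.

We let $R\to\infty$ with $\nu,\kappa,g,h,V$ fixed. In units of $\hbar\omega a_0^3$ the couplings are $\frac12gN_F^{-1/6}$ and $\frac12hN_F^{-1/6}$. This is the scaling of Ref. [5], whose condition for clouds of equal size reads $g\nu\simeq42$. The clouds have size of order $R$, while the healing length and the Fermi wavelength are of order one.

### B. Thomas-Fermi description of the separated state

The local chemical potentials are $a=\mu_B-V_R$ and $b=\mu_F-V_R$. The pure phases have pressures

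$$
P_B=\frac{a_+^2}{2g},\qquad P_F=p(b)=\frac{b_+^{5/2}}{15\pi^2},\qquad P=\max(P_B,P_F).\tag{2}
$$

We fix $\mu_B,\mu_F$ as maximizers in the concave problem

$$
e=\max_{\mu_B,\mu_F}\Big\{\nu\mu_B+\mu_F-R^{-3}\!\int P\Big\},\tag{3}
$$

which depends on neither $R$ nor $h$. Let $D_B=\{P_B>P_F\}$, $D_F=\{P_F>P_B\}$ and $\bar n=a_+/g$. Stationarity in (3) says that the separated densities

$$
n_B=\bar n\,1_{D_B},\qquad n_F=p'(b)\,1_{D_F}\tag{4}
$$

have the correct atom numbers. In particular $\mu_B,\mu_F>0$. **We exclude the borderline case $\mu_B=\mu_F$ throughout.**

The function $a-\sqrt{2g\,p(b)}$ is concave in $V$ and positive somewhere, so its zeros are simple. The two phases therefore meet on one or two ellipsoids $R\Sigma_i$, across which $P_B-P_F$ changes sign with a slope of order $1/R$. We call their union $R\Sigma$. Values on a given ellipsoid carry a star, so that $n_*=a_*/g$ and $P_*=a_*^2/2g=p(b_*)$.

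### C. The interface tension

A *weight* is a Lipschitz function $0\le\zeta\le1$. With $K_\beta=-\Delta-\beta$, define for any $\psi\ge0$ and $0\le\gamma\le1$

$$
G_\zeta(\psi,\gamma)=\int\Big\{\kappa|\nabla(\zeta\psi)|^2+\zeta^2\Big[-a\psi^2+\frac g2\psi^4+P\Big]\Big\}+\operatorname{Tr}\zeta(K_b+h\psi^2)\zeta\gamma .\tag{5}
$$

For states with the correct atom numbers, $G_1=\mathcal E-eR^3$. We write $G^*_\zeta$ when $a,b,P$ are replaced by the constants $a_*,b_*,P_*$. We shall use the standard localization identities [14]

$$
\zeta K\zeta=\tfrac12(\zeta^2K+K\zeta^2)+|\nabla\zeta|^2,\qquad
K=\sum_j\zeta_jK\zeta_j-\sum_j|\nabla\zeta_j|^2\quad\text{if }\sum_j\zeta_j^2=1 .\tag{6}
$$

A *cell* is a box $Q=\{|x_1|,|x_2|<L/2,\ |x_3|<w+\ell\}$ with the weight $\zeta=\cos\alpha$, where

$$
\alpha=\frac\pi2\Big[\max\Big\{|x_1|+1-\frac L2,\ |x_2|+1-\frac L2,\ \frac{|x_3|-w}{\ell}\Big\}\Big]_0^1\tag{7}
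$$

and $[\,\cdot\,]_0^1$ truncates to $[0,1]$. The *core* is the set where $\zeta=1$, and the *rim* is the unit layer along the side faces. For $w\ge\ell\ge1$ we have $\int|\nabla\alpha|^2\le C(Lw+L^2/\ell)$.

Let $S(L,w,\ell)$ be the infimum of $G_\zeta^*$ over all $\gamma$ and all $\psi$ that equal $\psi_-=\sqrt{n_*}$ for $x_3\le-w$ and $\psi_+=0$ for $x_3\ge w$. The tension is

$$
\sigma=\lim_{T\to\infty}\ \inf\big\{S(L,w,\ell)/L^2:\ w\ge\ell\ge T,\ L\ge Tw\big\}.\tag{8}
$$

It depends only on $\kappa,g,h,b_*$, and it is nondecreasing in $h$.

A hard wall at $x_3=0$ gives an upper bound. Below the wall take $\psi=\sqrt{n_*}\tanh(|x_3|\sqrt{gn_*/2\kappa})$, with its exponential tail cut off. Above it take the Dirichlet Fermi sea. By the first identity in (6), the fermions cost per unit area

$$
\int_0^\infty\!dx_3\int\!\frac{d^3k}{(2\pi)^3}\,(b_*-k^2)_+\cos 2k_3x_3=\frac{b_*^2}{32\pi},
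$$

up to $O(1/\ell+w/L)$. This is Weyl's surface term (see, e.g., [15]). Thus for every $h$,

$$
\sigma\le\sigma_B+\frac{b_*^2}{32\pi},\qquad \sigma_B=\frac23\sqrt{2\kappa g}\;n_*^{3/2}.\tag{9}
$$

## III. Analytical procedure

### A. Pressure of the trapped Fermi gas

Write $K_\pm=\max(\pm K,0)$, and let $\Pi_\beta(x)=(K_\beta)_-(x,x)$ be the local pressure of the free Fermi gas. For constant $\beta$ it equals $p(\beta)$.

**Lemma 1.** *Let $\beta=\mu-\lambda V_R$, with $\lambda>0$ fixed and $\mu$ in a bounded set. Then $\int|\Pi_\beta-p(\beta)|\le CR^{3/2}$.*

*Proof.* Put $\Omega_i=\sqrt\lambda\,\omega_i/R$. Laplace inversion and Mehler's formula give

$$
\Pi_\beta=\int_{1-i\infty}^{1+i\infty}\frac{e^{t\mu}\mathcal M_t}{t^2}\frac{dt}{2\pi i},\qquad
\mathcal M_t(x)=\prod_i\Big(\frac{\Omega_i}{2\pi\sinh2\Omega_it}\Big)^{1/2}e^{-\Omega_ix_i^2\tanh\Omega_it}.\tag{10}
$$

The same integral with $\mathcal M_t^{\rm cl}=(4\pi t)^{-3/2}e^{-t\lambda V_R}$ gives $p(\beta)$. For $t=1+is$ we have $\|\mathcal M_t^{\rm cl}\|_1\le CR^3|t|^{-3/2}$ and

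$$
\|\mathcal M_t\|_1=\prod_i\big(2\sinh(2\Omega_i)\,|\tanh\Omega_it|\big)^{-1/2}\le CR^3\prod_i\big(1+R|\sin\Omega_is|\big)^{-1/2}.
$$

For $|s|\ge cR$ we keep one factor of the last product. Its mean over a period is $O(R^{-1/2})$, so this range contributes $O(R^{3/2})$. For $R^{2/3}\le|s|\le cR$ both norms are $O(R^3|s|^{-3/2})$, which contributes $O(R^{4/3})$.

For $|s|\le R^{2/3}$ the two exponents differ by $O(|t|^3|x|^2/R^4)$, and both have real part below $-c|x|^2/R^2$. The prefactors have relative difference $O(|t|^2/R^2)$. Hence $\|\mathcal M_t-\mathcal M_t^{\rm cl}\|_1\le CR|t|^{3/2}$, which again contributes $O(R^{4/3})$. ∎

For given $\psi$, $G_1$ is minimized by the projector $\gamma_\psi$ onto the negative spectrum of $H=K_b+h\psi^2$. Since $\gamma_\psi\le e^{-tH}$ and $h\psi^2\ge0$, the Trotter formula bounds its density by

$$
\rho(x)\le e^{t\mu_F}\mathcal M_t(x)\qquad(t>0,\ \lambda=1).\tag{11}
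$$

In particular $\rho\le C$, uniformly in $h$ and $\psi$.

### B. Excluding the fermions from the condensate

For operators $0\le X,Y\le\mu$ and $0\le\gamma\le1$,

$$
\operatorname{Tr}(1-\gamma)X+\operatorname{Tr}\gamma Y\ge\frac1{2\mu}\operatorname{Tr}XY .\tag{12}
$$

To see this, take Hilbert-Schmidt norms in $X^{1/2}Y^{1/2}=X^{1/2}(1-\gamma)Y^{1/2}+X^{1/2}\gamma Y^{1/2}$.

The next lemma localizes with a function of the densities themselves. Seiringer and Solovej [12] used functions of $\rho$ in a related way. We write $I(\zeta)=\int(1+\psi^2)|\nabla\zeta|^2$.

**Lemma 2.** *Given $\delta,s>0$, there are $f_1,h_1>0$ such that the following holds for $h\ge h_1$ and $\gamma=\gamma_\psi$. There is a function $0\le\chi\le1$ with $\chi=1$ where $\psi\le\delta$, and $\chi=0$ where $\psi\ge2\delta$ and $\rho\le f_1^2$. It satisfies $p(\mu_F)\chi^2\le h\psi^2\rho/4$ where $\psi\ge2\delta$. For every weight $\zeta$ and $\beta=b$, and for every compactly supported weight and $\beta=b_*$,*

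$$
\operatorname{Tr}\zeta(K_\beta+h\psi^2)\zeta\gamma\ge-\!\int\!\zeta^2\chi^2\Pi_\beta+\mathcal R+\frac{3h}4\!\int\!\zeta^2\psi^2\rho-s\kappa\!\int\!|\nabla(\zeta\psi)|^2-CI(\zeta).\tag{13}
$$

*Here $\mathcal R=\operatorname{Tr}(1-\gamma)X+\operatorname{Tr}\gamma Y$, with $X=\zeta\chi(K_\beta)_-\chi\zeta$ and $Y=\zeta\chi(K_\beta)_+\chi\zeta$.*

*Proof.* Let $f=\sqrt\rho$ and $\xi=[\psi/\delta-1]_0^1$. For $0<f_1<f_2$ put

$$
\eta=\Big[\frac{\ln(f_2/f)}{\ln(f_2/f_1)}\Big]_0^1,\qquad\vartheta=\frac\pi2\xi\eta,\qquad\chi=\cos\vartheta .
$$

Then

$$
\rho|\nabla\vartheta|^2\le\frac{\pi^2}{2}\Big(\frac{f_2^2}{\delta^2}|\nabla\psi|^2+\frac{\xi^2|\nabla f|^2}{\ln^2(f_2/f_1)}\Big).
$$

To control $\nabla f$, let $\varphi=\zeta\xi$. The occupied orbitals $\phi_i$ have negative energy, so the first identity in (6) gives

$$
\sum_i\int|\nabla(\varphi\phi_i)|^2\le\int\rho|\nabla\varphi|^2+\mu_F\int\varphi^2\rho .
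$$

Since $|\nabla f|^2\le\sum_i|\nabla\phi_i|^2$, $\rho\le C$ and $\xi\le\psi/\delta$, it follows that

$$
\int\zeta^2\xi^2|\nabla f|^2\le C_\delta\int\big(\zeta^2|\nabla\psi|^2+|\nabla\zeta|^2+\zeta^2\psi^2\rho\big),
$$

with $C_\delta$ independent of $h$. Choosing first $f_2$ and then $f_1$ small, we obtain

$$
\int\zeta^2\rho|\nabla\vartheta|^2\le s\kappa\int|\nabla(\zeta\psi)|^2+CI(\zeta)+\int\zeta^2\psi^2\rho .
$$

Now apply the second identity in (6) to the pair $\cos\vartheta,\sin\vartheta$. The cosine part equals $-\operatorname{Tr}X+\mathcal R$. The sine part is supported where $\psi>\delta$, so it is at least $-\mu_F\delta^{-2}\int\zeta^2\psi^2\rho$. The lemma follows once $h/4\ge1+\mu_F\delta^{-2}$ and $h\delta^2f_1^2\ge p(\mu_F)$. ∎

### C. Stability of the separated state

**Proposition 3.** *There is $h_0\ge\max_i b_*/n_*$ such that for $h>h_0$ there is a function $W(x,\psi)\ge0$ with the following properties. For every $\psi$ and every weight $\zeta$,*

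$$
G_\zeta(\psi,\gamma_\psi)\ge c\!\int\!|\nabla(\zeta\psi)|^2+\int\!\zeta^2W-C\!\int_{0<\zeta<1}\!\min(W,1)-CI(\zeta)-CR^{3/2}.\tag{14}
$$

*Moreover*

$$
W\ge c\min\big\{\psi^4+P-P_F,\ \ (\psi^2-\bar n)^2+P-P_B\big\},\tag{15}
$$

*and within a distance $cR$ of $R\Sigma$ the term $\psi^4$ may be replaced by $\psi^2$.*

*Proof.* Choose $c_0>0$ below half of each interface pressure, and so small that $P<c_0$ implies $a\le0$ or $b\le0$. This is possible because $\mu_B\ne\mu_F$. Let $16\mu_B\delta_0^2=c_0$ and $h\ge\mu_F/\delta_0^2$. Define

$$
m=\min\Big(1,\frac{h\psi^2}{4\mu_F}\Big),\qquad
W=-a\psi^2+\frac g2\psi^4+P-P_F\Big(1-\frac m2\Big)1_{\psi<2\delta_0}.
$$

Three cases cover all points.

- If $\psi\ge2\delta_0$ or $b\le0$, then $W\ge\frac g2(\psi^2-\bar n)^2+P-P_B$.
- If $\psi<2\delta_0$ and $P\ge c_0$, then $Pm/4\ge\mu_B\psi^2$, and so $W\ge\frac12(P-P_F)+\frac14Pm$.
- If $\psi<2\delta_0$ and $a\le0$, then $P=P_F$ and $W\ge\frac g2\psi^4+\frac12P_Fm$.

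This proves (15), and also

$$
P_F\,m\,1_{\psi<2\delta_0}\le4W.\tag{16}
$$

Apply Lemma 2 with $\beta=b$, $\delta=\delta_0$ and $s=\frac12$. Using (12) with $X$ and the multiplication operator $\mu_F\zeta^2m$ gives

$$
\operatorname{Tr}(1-\gamma)X+\frac h4\int\zeta^2\psi^2\rho\ge\frac12\int\zeta^4\chi^2\Pi_b\,m .
$$

Replace $\Pi_b$ by $P_F$ using Lemma 1. Absorb the term $P_F\chi^2$ on $\{\psi\ge2\delta_0\}$ into another quarter of the interaction. We find

$$
\begin{aligned}
G_\zeta\ge{}&\frac\kappa2\int|\nabla(\zeta\psi)|^2+\int\zeta^2\Big(W+\frac h4\psi^2\rho\Big)\\
&-\frac12\int\zeta^2(1-\zeta^2)P_F\,m\,1_{\psi<2\delta_0}-CI(\zeta)-CR^{3/2},
\end{aligned}\tag{17}
$$

with constants independent of $h$. Together with (16), this gives (14). ∎

## IV. Results

### A. Energy and density profiles

**Theorem 1.** *For $h>h_0$ the tensions $\sigma_i$ of the ellipsoids $\Sigma_i$ are finite, and*

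$$
E=eR^3+R^2\sum_i\sigma_i|\Sigma_i|+o(R^2).\tag{18}
$$

*Every sequence of states with the correct atom numbers and energy $E+O(R^2)$ satisfies*

$$
R^{-3}\!\int(\psi^2-n_B)^2=O(N_F^{-1/6}),\qquad R^{-3}\!\int\psi^2\rho=O(N_F^{-1/3}),\tag{19}
$$

*and $\rho(Ry)$ converges to $n_F(Ry)$ weakly in $L^1$.*

In ordinary units the two terms of (18) are $\frac12\hbar\omega\,eN_F^{4/3}$ and $\frac12\hbar\omega N_F\sum_i\sigma_i|\Sigma_i|$.

*Proof. Step 1: upper bound.* For each ellipsoid fix a cell and an admissible state of finite energy. Cover all but $o(R^2)$ of the area of $R\Sigma$ with disjoint copies $Q_j$ of these cells, carrying $(\zeta_j,\psi_j,\gamma_j)$. Each copy is tangent to $R\Sigma$ at its center, with $x_3$ pointing to the Fermi side.

Let $z$ be the signed distance from $R\Sigma$, positive on the Fermi side. The vacuum is counted with the outermost phase. In each box $|z-x_3|\le\epsilon_R=O(1/R)$. Using the parameters of the nearest ellipsoid, put

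$$
\zeta_{F,B}=\sin\Big(\frac\pi2\Big[\frac{\pm z-w-\epsilon_R}{\ell}\Big]_0^1\Big).
$$

Then $\zeta_B^2+\zeta_F^2+\sum_j\zeta_j^2\le1$. The deficit has integral at most $CR^2w/L+o(R^2)$, coming from the rims and the uncovered area. Our trial state is

$$
\psi^2=\zeta_B^2\psi_0^2+\sum_j\zeta_j^2\psi_j^2,\qquad\gamma=\zeta_F\gamma_0\zeta_F+\sum_j\zeta_j\gamma_j\zeta_j .
$$

Any $0\le\gamma_0\le1$ gives $0\le\gamma\le1$.

Take $\psi_0=\min(\sqrt{\bar n},\sqrt R\,\bar n)$. The boson number is then wrong by $O(R^2)$. We correct it by adding to $\psi_0^2$ a smooth bump of height $O(1/R)$ and width of order $R$ inside $D_B$. The outer bosons contribute at most $CR^2/\ell+O(R\ln R)$ to $G_1$.

The outer fermions must number $N'=\int\zeta_F^2n_F+O(R^2)$. Let $\mu$ maximize the concave function

$$
N'(\mu-\mu_F)-\int\zeta_F^2\,\Pi_{\mu-V_R}.
$$

Then the free Fermi sea $\gamma_0$ with level $\mu$, suitably filled at that level, has $\operatorname{Tr}\zeta_F\gamma_0\zeta_F=N'$. By Lemma 1 the integral differs by $O(R^{3/2})$ from $\int\zeta_F^2p(\mu-V_R)$. The latter has slope $N'+O(R^2)$ at $\mu_F$ and second derivative at least $cR^3$ nearby. Hence $\mu\to\mu_F$, and the maximum is at most $-\int\zeta_F^2P_F+O(R^{3/2})$. By (6), $\operatorname{Tr}\zeta_FK_b\zeta_F\gamma_0$ exceeds this maximum by at most $CR^2/\ell$.

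It remains to add the pieces. By convexity, the gradient and quartic energies of $\psi$ are at most the sums of those of the pieces. We have $\psi=0$ where $\zeta_F>0$, and $\psi^2\le\psi_j^2+O(1/R)$ in $Q_j$. Freezing $a,b,P$ costs $O(1/R)$ per box. Therefore

$$
\limsup_{R\to\infty}\frac{E-eR^3}{R^2}\le\sum_i|\Sigma_i|\Big[\frac{S_i}{L_i^2}+C\Big(\frac1{\ell_i}+\frac{w_i}{L_i}\Big)\Big].\tag{20}
$$

This proves the upper bound in (18). The left side is nonnegative by (14). With (9), this shows that each $\sigma_i$ is finite.

*Step 2: densities.* Since $G_1(\psi,\gamma_\psi)\le G_1(\psi,\gamma)\le CR^2$, Eq. (14) gives

$$
\int\big(|\nabla\psi|^2+W\big)\le CR^2.\tag{21}
$$

Call a point *misplaced* if the minimum in (15) is attained by the first term in $D_B$, or by the second term in $D_F$. At all other points $(\psi^2-n_B)^2\le CW$. At misplaced points $(\psi^2-n_B)^2\le CW+C\bar n^2$ and $W\ge c|P_B-P_F|$.

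The integral of $\bar n^2$ over $\{|P_B-P_F|<t\}$ is at most $CtR^3$. Hence $\int(\psi^2-n_B)^2\le C(R^2/t+tR^3)$, and $t=R^{-1/2}$ gives the first estimate in (19). For the second, apply (14) at a coupling $h'\in(h_0,h)$. This gives $(h-h')\int\psi^2\rho\le CR^2$.

For the fermions we use two standard facts [16]. One is the Lieb-Thirring inequality $\operatorname{Tr}(-\Delta)\gamma\ge c\int\rho^{5/3}$. The other is Weyl's law, $R^{-3}\operatorname{Tr}(-\Delta-U(x/R))_-\to\int p(U)$ for continuous $U$ of compact support.

The first, together with the trap energy, makes $\rho(Ry)$ weakly compact in $L^1$. By (19), any limit $\bar\rho$ vanishes in the Bose region. The second, optimized over $U$, bounds the limiting kinetic energy below by $\frac35(6\pi^2)^{2/3}\int\bar\rho^{5/3}$. The Thomas-Fermi energy of the limiting densities is thus at most $e$. By (3) and strict convexity in $\bar\rho$, this forces $\bar\rho=n_F$.

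*Step 3: localization.* For the lower bound we drop the number constraints in $G_1$. Replacing $\psi$ by $\min(\psi,\sqrt{\mu_B/g})$, and then $\gamma$ by $\gamma_\psi$, does not increase $G_1$. So we may take $\psi$ bounded, $\gamma=\gamma_\psi$ and $G_1\le E-eR^3+1$, and (21) holds.

Fix a large $\ell$, and put $w_0=R^{3/5}$ and $L=R^{7/10}$. Cover all but $o(R^2)$ of $R\Sigma$ with disjoint tangent boxes of side $L$ and half-height $3w_0$. Within a box the surface leaves the plane $x_3=0$ by only $O(L^2/R)=o(w_0)$. For $w_0/2\le\pm x_3\le3w_0$ we therefore have $|P_B-P_F|\ge cw_0/R$, and (15) gives

$$
(\psi-\psi_\pm)^2\le C(R/w_0)W+C(w_0/R)^2 .
$$

Let $\Lambda$ be the union over all boxes of the layers $w-\ell\le|x_3|\le w+\ell$. Averaging over $w\in[w_0,2w_0]$ and using (21), we can choose $w$ so that

$$
\int_\Lambda\big[|\nabla\psi|^2+W+(\psi-\psi_\pm)^2\big]\le C\ell R^{9/5}.\tag{22}
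$$

Since $|\Lambda|\le C\ell R^2$, also $\int_\Lambda|\psi-\psi_\pm|=o(R^2)$.

Let $\zeta_j$ be the cell weights with parameters $(L,w,\ell)$, and let $\zeta_0^2=1-\sum_j\zeta_j^2$. The set $\{0<\zeta_0<1\}$ lies in the union of $\Lambda$ and the rims, and the rims have volume $o(R^2)$. By (14) and (22), $G_{\zeta_0}\ge-CR^2/\ell-o(R^2)$. Hence (6) gives

$$
G_1\ge\sum_jG_{\zeta_j}-CR^2/\ell-o(R^2).
$$

*Step 4: removing the trap.* Fix $0<t<1$ and exaggerate the trap by setting

$$
a^\sharp=a_*+(a-a_*)/t,\qquad b^\sharp=b_*+(b-b_*)/t .
$$

Apart from the term $P$, the functional (5) is affine in $(a,b)$. Thus

$$
G_{\zeta_j}=(1-t)G^*_{\zeta_j}+tG^\sharp_{\zeta_j}+\int\zeta_j^2\big[P-(1-t)P_*-tP^\sharp\big].
$$

With $y=a-a_*=b-b_*=O(w/R)$ we have $P=P_*+\max(n_*y,\,p'(b_*)y)+O(y^2)$. The terms of first order in the bracket cancel. The last integrals therefore sum to $O(w^3/t)=o(R^2)$.

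For $G^\sharp$ a crude bound suffices. Choose $\psi_1<\psi_2<\sqrt{n_*}$ with $h\psi_1^2>b_*$. Apply (6) to $\cos\vartheta,\sin\vartheta$, where $\vartheta$ rises linearly in $\psi$ from $0$ at $\psi_1$ to $\pi/2$ at $\psi_2$. For large $R$ the sine part, with the interaction included, is nonnegative. So

$$
\operatorname{Tr}\zeta_j(K_{b^\sharp}+h\psi^2)\zeta_j\gamma\ge-\int\zeta_j^2\,\Pi_{b^\sharp}1_{\psi<\psi_2}-C\int\zeta_j^2|\nabla\psi|^2 .
$$

Lemma 1 applies to $b^\sharp$. After $\Pi_{b^\sharp}$ is replaced by $p(b^\sharp)$, the potential terms of $G^\sharp$ are nonnegative for $\psi\ge\psi_2$. For $\psi<\psi_2$ they are at least $-a^\sharp\psi^2\ge-CW$. By (21), $\sum_jG^\sharp_{\zeta_j}\ge-CR^2-o(R^2)$, with $C$ independent of $t$. Hence

$$
G_1\ge(1-t)\sum_jG^*_{\zeta_j}-C(t+1/\ell)R^2-o(R^2).\tag{23}
$$

*Step 5: comparison with the cell.* In each box replace $\psi$ by $\psi_\pm$ for $\pm x_3\ge w$, interpolating linearly on $w-1\le|x_3|\le w$. Since $\psi$ and $\rho$ are bounded, $\sum_jG^*_{\zeta_j}$ increases by at most

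$$
C\int_\Lambda\Big(|\nabla\psi|^2+|\psi-\psi_\pm|+\sum_j|\nabla\zeta_j|^2\Big)\le CR^2/\ell+o(R^2).
$$

The new states are admissible for $S(L,w,\ell)$, and $L/w\to\infty$. By (8), the boxes on $R\Sigma_i$ satisfy

$$
\liminf_{\ell\to\infty}\ \liminf_{R\to\infty}\ R^{-2}\sum_{j\text{ on }\Sigma_i}G^*_{\zeta_j}(\psi,\gamma)\ge\sigma_i|\Sigma_i| .\tag{24}
$$

Inserting this in (23) and letting $t\to0$ proves (18). ∎

The limiting densities have all the symmetries of the trap. For $h>h_0$, a macroscopic asymmetry of the kind found in Ref. [5] therefore cannot persist as $N_F\to\infty$ in this scaling, whatever the fixed aspect ratio.

### B. Quantum contribution to the tension

With Thomas-Fermi fermions the tension is [7]

$$
\sigma_{\rm TF}=2\sqrt\kappa\int_0^{\sqrt{n_*}}\Big[\frac g2(u^2-n_*)^2-p(b_*-hu^2)\Big]^{1/2}du\ <\ \sigma_B .
$$

**Theorem 2.** *There is a universal constant $c_*>0$ such that on each interface*

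$$
\sigma_B+c_*b_*^2\le\lim_{h\to\infty}\sigma\le\sigma_B+\frac{b_*^2}{32\pi}.\tag{25}
$$

*In particular $\sigma>\sigma_{\rm TF}$ for all sufficiently large $h$.*

*Proof.* The upper bound is (9). For the lower bound we use the state and the boxes of Step 3. By (18) and (23), equality holds in (24) for each $i$. It is therefore enough to bound the sum in (24) from below.

By (9), (17) and (20), for large $R$,

$$
\int(W+h\psi^2\rho)\le CR^2
$$

with $C$ independent of $h$. Fix a small $s>0$ and consider the finitely many values $\delta=2^{-k}s\delta_0$, $1\le k\le1/s$. Take $h$ so large that, for all of them, Lemma 2 applies and $m=1$ where $\psi>\delta$.

The sets $\{\delta<\psi<2\delta\}$ are disjoint for different $k$. By (16), one of them has measure at most $CsR^2$ inside the boxes, and we fix that $\delta$. Equation (16) also gives $\int_{\psi<2\delta}\psi^2\le CsR^2$ inside the boxes.

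Lemma 2 with $\beta=b_*$ now yields

$$
\begin{aligned}
\sum_jG^*_{\zeta_j}\ge{}&\sum_j\int_{\rm core}\Big[(1-s)\kappa|\nabla\psi|^2+\frac g2(\psi^2-n_*)^21_{\psi\ge2\delta}\Big]+\sum_j\mathcal R_j\\
&-CsR^2-C_sR^2/\ell-o(R^2).
\end{aligned}
$$

As in Ref. [10], the integrand is at least $\sqrt{1-s}\,|\partial_3\Gamma(\psi)|$, where

$$
\Gamma(\psi)=\sqrt{2\kappa g}\int_{2\delta}^{\max(\psi,2\delta)}|n_*-u^2|\,du .
$$

Integrate between the lower and upper layers of $\Lambda$ and use (22). The first sum is then at least $(\sigma_B-Cs)|\Sigma_i|R^2-o(R^2)$.

It remains to estimate $\mathcal R_j$. Let $F=\zeta_j^2\chi^2$ and $B=\min((K_{b_*})_+,b_*)$. By (12),

$$
\mathcal R_j\ge\frac1{2b_*}\operatorname{Tr}(K_{b_*})_-FBF=\frac1{2b_*}\int\frac{d^3q}{(2\pi)^3}|\hat F(q)|^2A(q),
$$

where

$$
A(q)=\int\frac{d^3k}{(2\pi)^3}(b_*-k^2)_+B(k+q).
$$

Put $\tau=b_*^{-1/2}$. The function $A$ is continuous, positive for $q\ne0$, and has a positive limit at infinity. For small $q$, momenta in a layer of thickness of order $|q|$ below the Fermi surface contribute a term of order $|q|^3$. By scaling,

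$$
A(q)\ge cb_*^{7/2}\min(1,|\tau q|^3)\ge cb_*^{7/2}\sin^4(\tau q_3/2)
$$

with universal $c$. Therefore

$$
\mathcal R_j\ge cb_*^{5/2}\int|F(x+\tau e_3)-2F(x)+F(x-\tau e_3)|^2dx .\tag{26}
$$

Divide the cores into vertical chains of points with spacing $\tau$. The chains are labeled by a set of volume $\tau|\Sigma_i|R^2(1+o(1))$. Discard those that meet $\{\delta<\psi<2\delta\}$ or $\{\psi\ge2\delta,\ \rho>f_1^2\}$. Their labels have volume at most $CsR^2+C_sR^2/h$.

On every remaining chain $F$ takes only the values 0 and 1. By (22), apart from labels of volume $o(R^2)$, it is 0 at the bottom and 1 at the top. Such a chain contains a zero next to a one. Since $F\ge0$, the second difference at that zero is at least 1. Thus (26) gives

$$
\sum_j\mathcal R_j\ge\big(c_*b_*^2|\Sigma_i|-Cs-C_s/h-o(1)\big)R^2 .
$$

Let $R\to\infty$, $\ell\to\infty$, $h\to\infty$ and $s\to0$, in this order. ∎

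The ratio $b_*^2/\sigma_B$ is a numerical constant times $\sqrt{a_*/\kappa b_*}$. The quantum term is therefore of the same order as the bosonic one whenever the healing length is comparable to the Fermi wavelength.

### C. The threshold in a dilute gas

**Theorem 3.** *Let $0<d\le1$ and suppose that*

$$
g\sqrt{\mu_F}\le\frac{d^4}{34}\min(1,\kappa^2).\tag{27}
$$

*Then there is one interface, with the bosons inside. Put $h_c=b_*/n_*$. Theorem 1 holds with $h_0=(1+d)h_c$. For $h<h_c$ we have $\limsup E/R^3<e$, and the ground state densities do not converge to (4).*

For equal masses, $g=8\pi a_{BB}$ and $h=8\pi a_{BF}$ in terms of the scattering lengths. Then (27) is a diluteness condition, and $h=h_c$ reads $k_Fa_{BF}^2/a_{BB}=15\pi/16$ with $k_F=\sqrt{b_*}$. This is the Thomas-Fermi criterion for the coexistence of pure phases [3].

*Proof.* In the closure of $D_B$ we have $\bar n\ge\sqrt{2p(b)/g}$. So (27) gives there

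$$
\min(1,\kappa)\,\bar n\ge40d^{-2}p'(b).\tag{28}
$$

On any interface $\partial_V(P_B-P_F)=p'(b_*)-n_*<0$. Hence there is only one, and it encloses $D_B$. Also $b_*\ge50a_*$, because $n_*/p'(b_*)=4b_*/5a_*$.

The proof of Theorem 1 used the size of $h$ only through (14), (15) and $hn_*>b_*$. We verify (14) and (15) for $h>(1+d)h_c$.

Put $\tilde n=\max(a,a_*)/g$ and $\tilde b=\max(b,b_*)$. Since $a_*<b_*$, we have $h\tilde n\ge(1+d)\tilde b$. Define

$$
u=\min(1,\psi/\sqrt{\tilde n}),\qquad v=1-u^2,\qquad U=d+(1-d)v,\qquad r=\cos^2\vartheta=v^2/U .
$$

The function $r(v)$ is convex, with $r\le v$, $r'(1)=1+d$ and $r'\le2v/U$. It follows that

$$
u^2\le1-r\le(1+d)u^2,\qquad\Big(\frac{d\vartheta}{du}\Big)^2=\frac{u^2r'^2}{r(1-r)}\le\frac4d .
$$

Let $J=\lfloor1/d\rfloor+2$, so that $1+1/d<J\le3/d$. We use the binomial partition of unity

$$
\chi_k=\binom Jk^{1/2}\sin^k\vartheta\,\cos^{J-k}\vartheta,\qquad k=0,\dots,J .
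$$

It satisfies $\sum_k(k/J)\chi_k^2=1-r$ and $\sum_k|\nabla\chi_k|^2=J|\nabla\vartheta|^2$. Since $h\psi^2\ge(1-r)b$, Eq. (6) gives

$$
K_b+h\psi^2\ge\sum_k\chi_kK_{(1-k/J)b}\,\chi_k-12d^{-2}|\nabla u|^2 .\tag{29}
$$

To control the last term, take $t=3/(2\tilde b)$ in (11). For large $R$ this gives $\rho\le3.25\,p'(\tilde b)$, because $6\pi^2(\mathrm e/6\pi)^{3/2}<3.25$. By (28), $12d^{-2}\rho\le\frac{39}{40}\kappa\tilde n$. Also $\sqrt{\tilde n}\,|\nabla u|\le|\nabla\psi|+CR^{-1}1_{D_B}$. The last term of (29) therefore costs at most

$$
0.99\,\kappa\int|\nabla(\zeta\psi)|^2+CI(\zeta)+CR .
$$

In the sum in (29), the term $k=J$ is nonnegative. In the others we use $K\ge-K_-$, $\gamma\le1$ and Lemma 1. This proves (14) with

$$
W=-a\psi^2+\frac g2\psi^4+P-P_F\Phi,\qquad\Phi=\sum_k(1-k/J)^{5/2}\chi_k^2 .
$$

The second moment of the binomial distribution gives $\Phi\le r^2+r(1-r)/J$. Since $v^2-r^2\ge v(v-r)=d\,u^2v^2/U$, we obtain

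$$
v^2-\Phi\ge\Big(d-\frac{1+d}J\Big)\frac{u^2v^2}U\ge cu^2v^2 .
$$

If $\psi^2\ge\tilde n$, then $\Phi=0$ and (15) is immediate. If $\psi^2<\tilde n$ in $D_B$, then

$$
W=P_Bv^2-P_F\Phi\ge(P-P_F)v^2+cu^2v^2 .
$$

If $\psi^2<\tilde n$ outside $D_B$, put $y=a_*-a\ge0$ and $\lambda=P_F/P_*$. Convexity gives $\lambda\ge1-5y/2b_*$, so $\lambda-a/a_*\ge cy$. Then

$$
W/P_*\ge2(\lambda-a/a_*)u^2+(1-\lambda)u^4+c\lambda u^2v^2\ge cu^2(y+v^2).
$$

In both regions, $W$ dominates a multiple of the first term of (15), with $\psi^2$ in place of $\psi^4$, when $u^2\le\frac12$. It dominates a multiple of the second term when $u^2\ge\frac12$. This proves the first assertion.

Finally let $h<h_c$. Then $hn_B<b$ on an open part of $D_B$. Moving a small fraction $\epsilon$ of the fermions there from $D_F$ changes the Thomas-Fermi energy per $R^3$ by at most $-c\epsilon+C\epsilon^{5/3}<0$. Coherent-state trial functions attain that energy up to $o(R^3)$ [16], so $\limsup E/R^3<e$. By the semicontinuity argument of Step 2, densities converging to (4) have limiting energy at least $e$. They cannot be those of ground states. ∎

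## V. Conclusion

We have proved component separation for a Gross-Pitaevskii condensate coupled to a Slater determinant, the most complete model of Ref. [5]. The result holds at large atom numbers and sufficiently strong repulsion, for every harmonic trap, mass ratio and number ratio, apart from the borderline case $\mu_B=\mu_F$.

The energy is determined through order $N_F$. The Thomas-Fermi approximation gives the leading term exactly, but at strong repulsion it underestimates the interface tension by an amount of order $k_F^4$. In a dilute gas the threshold lies between $h_c$ and $(1+d)h_c$, where $d$ can be taken proportional to $(k_Fa_{BB})^{1/4}$.

Our theorems concern the mean-field functional (1), not the many-body Hamiltonian. Outside the dilute regime we have not determined the optimal $h_0$. The tension is given by the variational formula (8) and not in closed form. It remains open whether a planar profile is optimal, and whether the upper bound in (25) is attained.
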